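% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
The discriminant form for cubic surfaces as a coefficient of a theta function. December 2026.

Allcock, Carlson and Toledo [A-C-T] identified the moduli space of smooth cubic surfaces with a quotient of $CH^4\setminus H$, where $H$ is a union of reflection hyperplanes. Borcherds [B1] proved that there is an automorphic form on $CH^4$ which vanishes to order 1 along these hyperplanes and has no other zeros. This note gives a proof of his theorem using only classical theta functions.

Let $E={\bf Z}[\omega]$, where $\omega=e^{2\pi i/3}$, and let $L=E^{1,4}$ be the lattice $E^5$ in $V={\bf C}^5$ with the form
$$\langle v,w\rangle=v_0\bar w_0-v_1\bar w_1-\cdots-v_4\bar w_4.$$
The points of $CH^4$ are the lines spanned by vectors $z$ of positive norm $\langle z,z\rangle$. We call a vector of $L$ of norm $-1$ a root, and its orthogonal complement a mirror; the mirrors are the hyperplanes making up $H$. We work with the full group $G={\rm Aut}(L)$, which modulo scalars contains the reflection group of [A-C-T] with finite index. Let $\sigma$ be the Weierstrass sigma function of $E$, let $c=2\pi/\sqrt3$, and write $d^2y$ for Lebesgue measure on ${\bf C}$. We prove the theorem in the following explicit form. {\sl The function
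$$\Delta(z)=z_0^{-4}\int_{\bf C}y^3\,\overline{\sigma(y)}\,\prod_{j=1}^4\sigma(yz_j/z_0)\,e^{-c|y|^2}\,d^2y\eqno(1)$$
is holomorphic for $\langle z,z\rangle>0$ and is a cusp form of weight 4 for a one dimensional character $\chi$ of $G$, so that $\Delta(sz)=s^{-4}\Delta(z)$ and $\Delta(gz)=\chi(g)\Delta(z)$. Its divisor in $CH^4$ is the sum of the mirrors, each taken once.}

The proof in [B1] applies the singular theta lift [B2, theorem 13.3] to a vector valued modular form, restricts the resulting infinite product from a domain of dimension 8, and extracts a cube root. Allcock and Freitag [A-F] also work with these products. We need neither the lift nor the auxiliary form on the larger domain, and we use no Torelli theorem, compactification or volume formula. Instead we recognize $\Delta(z)$ as a Taylor coefficient of the theta function of an abelian fivefold. The heat equation shows that it is automorphic, and a dimension count shows that it has no unwanted zeros.

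Off $H$ these fivefolds are the intermediate Jacobians of the cubic threefolds $t^3=F(v)$ used in [A-C-T], whose theta constants were studied by Matsumoto and Terasoma [M-T]. Our choice of coefficient was suggested by the theorem of Mumford and Beauville [Be] that a cubic threefold is the tangent cone to its theta divisor at a triple point. The closest result to our last step is Casalaina-Martin's classification, by Prym theory, of fivefolds with such a triple point [C], which extends his work with Friedman. None of these results is used below.

We do use three textbook facts [B-L, sections 3.2, 4.1, 4.3, 4.4]. Let $A=U/\Lambda$ be a complex torus of dimension $n$, and let $h$ be a positive definite hermitian form on $U$ whose imaginary part is integral and unimodular on $\Lambda$. Let $\theta$ be a nonzero entire function on $U$ such that
$$\theta(u+l)=a_l(u)\theta(u),\qquad a_l(u)=\pm e^{\pi h(u+l/2,\,l)}\qquad(l\in\Lambda),\eqno(2)$$
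and let $\Theta$ be its divisor in $A$.

\item{(a)} For $k\ge1$, the entire functions with $f(u+l)=a_l(u)^kf(u)$ form a space of dimension $k^n$.

\item{(b)} $\Theta$ is reduced, and $A$ is an $h$-orthogonal product of nonzero principally polarized abelian varieties $(A_i,\Theta_i)$ such that the components of $\Theta$ are the inverse images of the $\Theta_i$. (So $\Theta$ determines the factors: the connected group of translations preserving the $i$th component is the product of the other factors.)

\item{(c)} If $\Theta$ is irreducible, its Gauss map to ${\bf P}^{n-1}$, given by the first derivatives of $\theta$, is dominant.

We start with the sigma function. It satisfies $\sigma(\zeta x)=\zeta\sigma(x)$ for $\zeta^6=1$. Its quasiperiod at $a\in E$ is therefore a constant times $\bar a$, and the constant is $c$ by Legendre's relation. As $|a|^2$ is even just when $a\in2E$, the functional equation of $\sigma$ reads
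$$\sigma(x+a)=(-1)^{|a|^2}e^{c\bar a(x+a/2)}\sigma(x).$$
Hence the function $\Phi(v)=\overline{\sigma(v_0)}e^{-c|v_0|^2}\sigma(v_1)\cdots\sigma(v_4)$ on $V$ satisfies
$$\Phi(v+\lambda)=(-1)^{\langle\lambda,\lambda\rangle}e^{-c\langle v+\lambda/2,\lambda\rangle}\Phi(v)\quad(\lambda\in L),\qquad\Phi(\zeta v)=\zeta^3\Phi(v).\eqno(3)$$
In particular $|\Phi(v)|e^{c\langle v,v\rangle/2}$ is periodic, and so bounded. For $z$ of positive norm, $t\in{\bf C}$ and $v\in V$ we can therefore define
$$T(z,t,v)=\bar z_0\int_{\bf C}\Phi(v+xz)e^{ctx}\,d^2x,$$
as the integrand has Gaussian decay, locally uniformly in $(z,t,v)$. In terms of $y=v_0+xz_0$ this is
$$T=\int_{\bf C}\overline{\sigma(y)}e^{-c|y|^2}z_0^{-1}P\Bigl({y-v_0\over z_0}\Bigr)\,d^2y,\qquad P(x)=e^{ctx}\prod_{j=1}^4\sigma(v_j+xz_j).$$
So $T$ is holomorphic in all its variables, and so is $\Delta(z)=c^{-3}\partial_t^3T(z,0,0)$. Moreover
$$\eqalignno{
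T(z,t+\langle z,\lambda\rangle,v+\lambda)&=(-1)^{\langle\lambda,\lambda\rangle}e^{-c\langle v+\lambda/2,\lambda\rangle}T(z,t,v)\quad(\lambda\in L),&(4)\cr
T(z,t,v+sz)&=e^{-cst}T(z,t,v)\quad(s\in{\bf C}),&(5)\cr
\partial_{z_j}T&=c^{-1}\partial_t\partial_{v_j}T\quad(0\le j\le4).&(6)\cr}$$
Here (4) follows from (3), and (5) by translating $x$. For the heat equation (6), note that $c^{-1}\partial_t$ multiplies $P(x)$ by $x$. This settles $j\ge1$, and for $j=0$ both operators turn $z_0^{-1}P(x)$ into $-z_0^{-2}(P(x)+xP'(x))$.

Since $\sigma(0)=0$, formula (1) shows that $\Delta$ vanishes on the mirror $z_4=0$. The lattice $E$ has $g_2=0$ and hence $g_3\ne0$, and $\sigma(y)=y-g_3y^7/840+\cdots$. Integrating first over circles, we find
$$\partial_{z_1}\partial_{z_2}\partial_{z_3}\partial_{z_4}\Delta(1,0,0,0,0)=\int_{\bf C}y^7\overline{\sigma(y)}e^{-c|y|^2}d^2y=-{\bar g_3\over840}\int_{\bf C}|y|^{14}e^{-c|y|^2}d^2y\ne0.$$
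So the zero along $z_4=0$ has order exactly 1. It also follows that there is no $z$ for which $T(z,\cdot,\cdot)$ is identically zero. Otherwise (6) would make all derivatives of $T$ vanish at that $z$, and $T$ would be zero everywhere.

Next we fix $z$, of norm $N>0$, and identify $T(z,\cdot,\cdot)$ with a theta function. By (5) it is determined by its restriction $\theta(t,v)$ to $U={\bf C}\oplus z^\perp$. Define a real linear isomorphism $\iota:V\to U$ and a positive definite hermitian form $h$ on $U$ by
$$\iota(sz+v)=(N\bar s,v)\quad(v\in z^\perp),\qquad h((t,v),(t',v'))={2\over\sqrt3}\Bigl({t\overline{t'}\over N}-\langle v,v'\rangle\Bigr).$$
Then ${\rm Im}\,h(\iota\lambda,\iota\mu)=-(2/\sqrt3)\,{\rm Im}\langle\lambda,\mu\rangle$, which is integral and unimodular on $L$. Write $\lambda\in L$ as $sz+\lambda'$ with $\lambda'\in z^\perp$. By (4) and (5), translation by $\iota\lambda$ multiplies $\theta$ at $u=(t,v)$ by
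$$(-1)^{\langle\lambda,\lambda\rangle}e^{cs(t+N\bar s)-c\langle v+\lambda/2,\lambda\rangle}=(-1)^{\langle\lambda,\lambda\rangle}e^{\pi h(u+\iota\lambda/2,\,\iota\lambda)}.$$
This is (2) for the torus $A=U/\iota L$. By (a), for each $z$ the entire solutions of (4) and (5) are just the multiples of $T(z,\cdot,\cdot)$.

We can now prove the transformation law, using the heat equation in the classical way. If $g\in G$ then $T(gz,t,gv)$ also satisfies (4), (5) and (6), the last because $z$ and $v$ undergo the same linear substitution. So it equals $\chi(g,z)T(z,t,v)$, where $\chi(g,z)$ is holomorphic in $z$. Substituting this in (6) gives $(\partial_{z_j}\chi)T=0$, so $\chi$ does not depend on $z$. It is therefore a character of $G$, and
$$\Delta(gz)=\chi(g)\Delta(z).$$
It has finite order, because reflections generate a subgroup of finite index. The weight is visible in (1). The bound on $\Phi$ gives $|\Delta(z)|\le C|z_0|\langle z,z\rangle^{-5/2}$ for a constant $C$. So if $e\in L$ has norm 0 and $\langle z,e\rangle=1$, then $\Delta(z+se)\to0$ as ${\rm Re}\,s\to+\infty$ with ${\rm Im}\,s$ bounded. Thus $\Delta$ is a cusp form.

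To see that $\Delta$ has a simple zero along every mirror, we recall why $G$ is transitive on roots. The complement of a root is unimodular of signature $(1,3)$, and we need it to be $E^{1,3}$. Splitting off one vector at a time, it is enough to find a vector of norm $\pm1$ in any unimodular hermitian $E$-lattice of rank $n$, $1\le n\le4$. If there is a primitive vector $e$ of norm 0, choose $f$ with $\langle e,f\rangle=1$; then the vectors $f+ae$, $a\in E$, have all integers as norms. If not, we use Hermite's argument. Take a nonzero vector whose norm has the least absolute value $m$, and project the lattice orthogonally to it. Every complex number is within $1/\sqrt3$ of $E$, so nonzero vectors of the projection have norm at least $2m/3$ in absolute value. Induction gives $1=|\det|\ge m^n(2/3)^{n(n-1)/2}$, so $m\le(3/2)^{3/2}<2$.

It remains to show that there are no other zeros. Suppose that some component of the divisor of $\Delta$ is not a mirror. It has dimension 3 and is not a countable union of proper analytic subsets. So we can choose $z$ such that
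$$\Delta(z)=0,\qquad z\hbox{ is on no mirror},\qquad{\rm rank}_E(L\cap z^\perp)\le1.\eqno(7)$$
Let $A$, $\theta$ and $\Theta$ belong to this $z$. By (3) we have $\theta(\bar\zeta t,\zeta v)=\zeta^3\theta(t,v)$ for $\zeta^6=1$. Thus $\theta$ is odd, and is invariant under $\rho(t,v)=(\bar\omega t,\omega v)$, which corresponds under $\iota$ to multiplication by $\omega$. Also a monomial of degree $k$ in $t$ and $m$ in $v$ can occur in $\theta$ only if $m-k\equiv3\bmod6$. Hence, for some cubic form $F$,
$$\theta(t,v)={c^3\over6}\Delta(z)t^3+F(v)+\hbox{terms of degree at least 5}.\eqno(8)$$

We first check that $\Theta$ is irreducible. The map $\rho$ has order 3 and permutes the tangent spaces $U_i$ of the factors in (b). It cannot permute three of them cyclically, as $1+\rho+\rho^2=0$, so it preserves each. Then $L$ is the direct sum of the $E$-modules $L_i=L\cap\iota^{-1}U_i$. These are orthogonal for the imaginary part of the hermitian form, and hence for the form itself. The $\bar\omega$-eigenspace of $\rho$ is the line $\iota({\bf C}z)$, so it lies in one of the $U_i$, say $U_1$. A second summand $L_2$ would be unimodular and orthogonal to $z$. By (7) it would have rank 1, so it would be spanned by a root, and $z$ would be on a mirror. So there is only one factor, and (c) applies.

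Now we count theta functions of order 2. Take linear coordinates $u_0=t$ on ${\bf C}$ and $u_1,\ldots,u_4$ on $z^\perp$. Subscripts on $\theta$ and on $p=\log\theta$ will denote derivatives in these coordinates. Let $S$ be the space in (a) for $k=2$, which has dimension 32. By (2) and the oddness of $\theta$, the function
$$K(u,w)=\theta(u+w)\theta(u-w)$$
lies in $S$ as a function of either variable. So its $w$-derivatives at $w=0$, which are Hirota's bilinear derivatives of $\theta$, lie in $S$. Those of orders 0 and 2 are, up to factors of 2, the 16 functions
$$\theta^2,\qquad\theta^2p_{ij}=\theta\theta_{ij}-\theta_i\theta_j\quad(0\le i\le j\le4).\eqno(9)$$
These are linearly independent, since a nontrivial relation, restricted to $\Theta$, would put the image of the Gauss map in a quadric. The 16 linear forms $f\mapsto f(0)$ and $f\mapsto\partial_i\partial_jf(0)$ on $S$ are then independent too, since applying them to $K(u,\cdot)$ gives the same functions. Their common kernel $S_0$ therefore has dimension $32-16=16$. (This is the standard count for the space $\Gamma_{00}$ of [G-G]; see also [B-D].) By (8) the functions (9) vanish to order at least 4 at the origin. So they are a basis of $S_0$.

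This is where we use $\Delta(z)=0$. For $1\le j\le4$, the space $S$ contains
$$\eqalign{R_j={1\over2}\partial_{w_0}^3\partial_{w_j}K(u,0)&=\theta\theta_{000j}-3\theta_0\theta_{00j}+3\theta_{00}\theta_{0j}-\theta_{000}\theta_j\cr&=\theta^2(p_{000j}+6p_{00}p_{0j}).\cr}$$
By (7) and (8), $\theta$ and $\theta_0$ vanish at the origin to orders at least 3 and 4. So each of the four products vanishes to order at least 3, and $R_j\in S_0$. Composition with $\rho$ multiplies a derivative of $\theta$ by $\omega$ for each subscript 0 and by $\bar\omega$ for each other subscript. It therefore multiplies $R_j$ by $\bar\omega$. The basis (9) consists of eigenvectors, and the only one with this eigenvalue is $\theta^2p_{00}$. Hence $R_j=k_j\theta^2p_{00}$ for some constant $k_j$, or in other words
$$p_{000j}=-p_{00}q_j,\qquad\hbox{where }q_j=6p_{0j}-k_j.$$
Apply $\partial_i$, for $1\le i\le4$, and subtract the same equation with $i$ and $j$ exchanged. Since $\partial_iq_j=\partial_jq_i$, what is left is $p_{00i}q_j=p_{00j}q_i$, that is,
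$$(\partial_0q_i)q_j=(\partial_0q_j)q_i.\eqno(10)$$

The function $\theta^2q_j$ lies in $S$ and restricts to $-6\theta_0\theta_j$ on $\Theta$, which is not identically zero there by (c). So $f_1=q_1/q_3$ and $f_2=q_2/q_3$ are meromorphic functions on $A$, and restrict to $\theta_1/\theta_3$ and $\theta_2/\theta_3$ on $\Theta$. By (c) again, the map $(f_1,f_2)$ has real rank 4 at some point.

On the other hand, (10) says that $f_1$ and $f_2$ are invariant under translation by the line $\iota({\bf C}z)$, and hence by its closure in $A$. The characters of the real torus $A\cong V/L$ are
$$v\mapsto\exp\bigl(2\pi i(2/\sqrt3)\,{\rm Im}\langle v,\lambda\rangle\bigr)\qquad(\lambda\in L),$$
and such a character is trivial on ${\bf C}z$ just when $\lambda\in L\cap z^\perp$. By (7) these $\lambda$ form a group of rank at most 2 over ${\bf Z}$, so the closure is a subtorus of real codimension at most 2. Then $(f_1,f_2)$ has real rank at most 2 wherever it is defined, which is a contradiction.

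So no $z$ satisfies (7), and $\Delta$ is an automorphic form of weight 4 for the character $\chi$ of $G$, with a simple zero along each mirror and no other zeros.

References.

[A-C-T] D. Allcock, J. A. Carlson, D. Toledo, A complex hyperbolic structure for moduli of cubic surfaces, C. R. Acad. Sci. Paris 326 (1998), 49--54, alg-geom/9709016.

[A-F] D. Allcock, E. Freitag, Cubic surfaces and Borcherds products, Comment. Math. Helv. 77 (2002), 270--296, math.AG/0002066.

[Be] A. Beauville, Les singularit\'es du diviseur $\Theta$ de la jacobienne interm\'ediaire de l'hypersurface cubique dans ${\bf P}^4$, in Lecture Notes in Math. 947, Springer, 1982.

[B-D] A. Beauville, O. Debarre, Sur les fonctions th\^eta du second ordre, in Lecture Notes in Math. 1399, Springer, 1989.

[B-L] C. Birkenhake, H. Lange, Complex abelian varieties, second edition, Springer, 2004.

[B1] R. E. Borcherds, An automorphic form related to cubic surfaces, draft of 1997, posted on arXiv in February 2000.

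[B2] R. E. Borcherds, Automorphic forms with singularities on Grassmannians, Invent. Math. 132 (1998), 491--562, alg-geom/9609022.

[C] S. Casalaina-Martin, Cubic threefolds and abelian varieties of dimension five. II, math/0605666. Part I, with R. Friedman, is math/0307015.

[G-G] B. van Geemen, G. van der Geer, Kummer varieties and the moduli spaces of abelian varieties, Amer. J. Math. 108 (1986).

[M-T] K. Matsumoto, T. Terasoma, Theta constants associated to cubic threefolds, J. Algebraic Geom. 12 (2003), 741--775, math/0008024.
\bye
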